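\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Bo}{\mathbf B}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\vt}{\vartheta}

\begin{document}
\title[A Morawetz inequality up to the sharp energy threshold]{A Morawetz inequality for gravity-capillary water waves up to the sharp energy threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

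\begin{abstract}
We study local energy decay for 2D gravity-capillary water waves over a flat bottom. Alazard, Ifrim and Tataru proved a global in time Morawetz inequality at low Bond number, for solutions assumed to stay small in a Sobolev type norm. We show that for Bond numbers at least $1/2$ the inequality holds as soon as the conserved energy is less than that of the static meniscus which touches the bottom. No bound on the slope, the curvature or the velocity is needed. For Bond numbers greater than $1/2$ this threshold is sharp. We also prove the inequality at every positive Bond number and every energy, under an explicit bound on the amplitude.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The water-wave system}
We consider an incompressible, irrotational fluid which occupies the domain
\[
\Omega(t)=\{(x,y)\in\R^2:\ -h<y<\eta(t,x)\},
\]
and moves under gravity $g>0$ and surface tension $\kappa>0$. The velocity potential $\phi$ is harmonic in $\Omega(t)$, with $\phi_y=0$ on the bottom. On the free surface,
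\begin{equation}\label{ww}
\eta_t=\phi_y-\eta_x\phi_x,\qquad
\phi_t+\frac12|\nabla\phi|^2+g\eta=\kappa\,\partial_x\Big(\frac{\eta_x}{\sqrt{1+\eta_x^2}}\Big).
\end{equation}
We write $\psi=\phi|_{y=\eta}$. Three features of this system matter here.

\begin{itemize}
\item \textbf{Conservation laws.} The flow preserves the momentum $\int\eta\psi_x\,dx$ and the energy
\[
\cH=\int_\R e\,dx,\qquad e=\frac g2\eta^2+\kappa\big(\sqrt{1+\eta_x^2}-1\big)+\frac12\int_{-h}^{\eta}|\nabla\phi|^2\,dy.
\]
\item \textbf{Scaling.} There are two lengths, the depth $h$ and the capillary length $\ell=\sqrt{\kappa/g}$. After rescaling, the only parameter is the Bond number
\[
\Bo=\frac{\kappa}{gh^2}=\frac{\ell^2}{h^2}.
\]
\item \textbf{The Cauchy problem.} We call a solution \emph{regular} if $\inf(h+\eta)>0$ and $(\eta,\psi_x)\in C^0([0,T];H^s\times H^{s-1})$ for some $s>5/2$. For local existence see \cite{ABZ,Lannes}. As is natural in finite depth, $\psi$ itself need not decay. None of our constants depends on these Sobolev norms.
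\end{itemize}

\subsection{Morawetz estimates}
A Morawetz inequality \cite{Morawetz} bounds the time integral of the energy in a fixed window by a quantity at the level of the momentum. For water waves, such bounds were first obtained by Alazard, Ifrim and Tataru, in \cite{AIT1} for gravity waves and in \cite{AIT2} with surface tension. The theorem of \cite{AIT2} is uniform in time, and in the limits $h\to\infty$ and $\kappa\to0$. It has two hypotheses. The Bond number must be small, and the solution must stay small on $[0,T]$ in a norm $X^\kappa$, which measures two derivatives of $\eta$ and one derivative of the velocity. The appendix of \cite{AIT1} treats larger gravity waves, but does not control the low frequencies of the potential.

Related multiplier identities were used for observability by Alazard \cite{Alazard}, and for equipartition of energy by Alazard and Zuily \cite{AZ}. For Boussinesq models, local decay of small solutions has been proved by virial arguments which involve the operator $(1-\Delta)^{-1}$, see \cite{KMPP,KM}.

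It is natural to ask whether the inequality of \cite{AIT2} holds with neither of its two hypotheses. We show that the restriction on the Bond number can be removed, but that some restriction on the solution is necessary. For $\Bo>1/2$ we find the exact energy at which the inequality breaks down.

\subsection{Function spaces and the threshold energy}
With $\Lambda_h=(h^{-2}-\partial_x^2)^{1/2}$, the momentum norm of \cite{AIT2} is equivalent to
\[
\|(\eta,\psi)\|_{E^{\frac14}}^2=\|(g\Lambda_h+\kappa\Lambda_h^3)^{\frac14}\eta\|_{L^2}^2+\|(g\Lambda_h+\kappa\Lambda_h^3)^{-\frac14}\psi_x\|_{L^2}^2 .
\]
We measure the local energy on the capillary scale,
\[
\|(\eta,\psi)\|_{LE}^2=\sup_{x_0\in\R}\ \frac1\ell\int_0^T\int_{|x-x_0|<\ell}e(t,x)\,dxdt.
\]
This controls the averages over all larger windows. For bounded slopes, $e$ is comparable to the density used in \cite{AIT2}. Finally, set
\[
\cE(s)=2\int_0^s r\sqrt{1-r^2/4}\,dr,\qquad 0\le s\le\sqrt2,
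\]
and, for $\Bo\ge1/2$,
\begin{equation}\label{Estar}
E_*=\kappa\ell\,\cE(h/\ell)=\frac83\,\kappa\ell\Big[1-\Big(1-\frac1{4\Bo}\Big)^{3/2}\Big].
\end{equation}
This is the energy of the surface made of two static menisci which meet in a corner on the bottom. That surface is a graph exactly when $\Bo\ge1/2$.

\subsection{The main results}

\begin{theorem}[Local energy decay below the threshold]\label{t:main}
For each $\delta\in(0,1)$ there is a constant $C_0$ with the following property. Let $g,\kappa,h,T>0$ with $\Bo\ge1/2$. Then every regular solution of \eqref{ww} on $[0,T]$ with
\begin{equation}\label{sub}
\cH\le(1-\delta)E_*
\end{equation}
satisfies
\begin{align}
\|(\eta,\psi)\|_{LE}^2&\le C_0\big(\|(\eta,\psi)(0)\|_{E^{\frac14}}^2+\|(\eta,\psi)(T)\|_{E^{\frac14}}^2\big),\label{M1}\\
\|(\eta,\psi)\|_{LE}^2&\le C_0\,\frac{\cH}{\sqrt{gh}}.\label{M2}
\end{align}
\end{theorem}

\begin{theorem}[Sharpness]\label{t:sharp}
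Fix $g,\kappa,h$ with $\Bo>1/2$, and let $E>E_*$. There is no constant $C_0$ such that \eqref{M1} holds for all $T$ and all regular solutions with $\cH\le E$. The same is true of \eqref{M2}.
\end{theorem}

\begin{theorem}[Arbitrary Bond number and energy]\label{t:all}
For each $M\ge2$ there is a constant $C_0$ such that \eqref{M1} and \eqref{M2} hold for all $g,\kappa,h,T>0$ with $h\le M\ell$, and all regular solutions which satisfy, on $[0,T]$,
\[
|\eta|\le\frac12\min(h,\ell),\qquad \frac1\ell\int_\R\Big(\frac{\eta^2}{h^2}+\sqrt{1+\eta_x^2}-1\Big)dx\le M.
\]
\end{theorem}

The last integral is bounded in terms of $\cH$. Thus only the amplitude is restricted in Theorem~\ref{t:all}, and $M$ records what the constant depends on.

\begin{remark}[No a priori bound]
Both \eqref{sub} and the right side of \eqref{M2} involve only the initial data. So \eqref{M2} holds for as long as the solution is regular, however steep it becomes. In particular, for $\Bo\ge1/2$ there are no time periodic regular solutions with $0<\cH<E_*$.
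\end{remark}

\begin{remark}[Removing the Bond number restriction]
If the $X^\kappa$ norm is at most $\epsilon_0$, then $|\eta|\lesssim\epsilon_0h$ and $\int(h^{-2}\eta^2+\eta_x^2)\,dx\lesssim\epsilon_0^2h$. Given $\Bo_0>0$, Theorem~\ref{t:all} therefore applies uniformly for $\Bo\ge\Bo_0$ once $\epsilon_0$ is small. Together with the rescaled form of \cite[Theorem 1.1]{AIT2}, this gives \eqref{M1} for $X^\kappa$-small solutions at all Bond numbers $0<\Bo<\infty$, with a single constant.
\end{remark}

\begin{remark}[What is not proved]
The constant in Theorem~\ref{t:all} is not uniform as $\Bo\to0$, so in that limit it does not replace \cite{AIT2}. We do not determine the optimal energy for $\Bo\le1/2$, nor the behavior of $C_0$ as $\delta\to0$.
\end{remark}

As in \cite{AIT1,AIT2}, we start from the local conservation of momentum. We add to it a virial term, related to the quantity $\int\eta\psi\,dx$ of \cite{Alazard,AZ}, with a frequency dependent coefficient. The resulting flux is positive for all slopes, up to a negative contribution from fast flow under a deep trough. The main point is that below $E_*$ the surface part of the flux dominates this contribution. Just above $E_*$ there are arbitrarily slow solitary waves.

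\subsection{Plan of the paper}
The modified momentum is introduced in Section~\ref{s:flux}. In Section~\ref{s:led} we reduce Theorems~\ref{t:main} and~\ref{t:all} to four lemmas. Those concerning the surface are proved in Section~\ref{s:surface}, and those concerning the velocity in Section~\ref{s:kinetic}. Theorem~\ref{t:sharp} is proved in Section~\ref{s:sharp}.

\section{A modified momentum and its flux}\label{s:flux}

\subsection{Notations}
By scaling we take $g=\kappa=1$, so that $\ell=1$ and $\Bo=h^{-2}$. Set
\[
(u,v)=\nabla\phi,\quad \underline u=u|_{y=-h},\quad q=\int_{-h}^\eta u\,dy,\quad \vt=\arctan\eta_x,\quad \Gamma=\sqrt{1+\eta_x^2}-1.
\]
Unless indicated otherwise, $\int$ is taken over $\R$ with respect to $dx$, and $\iint$ over $\Omega$. Then $\cH=\cK+\cV$, where $\cK=\frac12\iint|\nabla\phi|^2$ and $\cV=\int(\frac12\eta^2+\Gamma)$.

In this section we assume that
\begin{equation}\label{standing}
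h\le M,\qquad h/M\le h+\eta\le2h,\qquad \cN:=\int(h^{-2}\eta^2+\Gamma)\le M.
\end{equation}
This holds in the setting of Theorem~\ref{t:all}. By Lemma~\ref{l:shape} below, it also holds in that of Theorem~\ref{t:main}, with $M=4/\delta$. Until the end of Section~\ref{s:kinetic}, implicit constants depend only on $M$.

We use two large parameters $1\ll L\ll R$. We write $o(1)$ for a quantity which tends to zero when first $R\to\infty$ and then $L\to\infty$, at a rate depending only on $M$. Constants $C_L$ may also depend on $L$. Let
\[
w=\frac1{\cosh(x/R)},\qquad m=\int_0^xw,\qquad\text{so that}\quad |w'|\le \frac wR,\quad |w''|\le \frac w{R^2},
\]
and
\[
\|G\|_w^2=\int wG^2,\qquad K_w=K_w(\phi)=\iint w|\nabla\phi|^2,\qquad V_w=\int w\Gamma.
\]
Let $P_L=(1-L^2\partial_x^2)^{-1}$, whose kernel is $e^{-|x|/L}/2L$, and let $P=P_1$. For $1\le L\le R/4$ the kernel gives
\begin{equation}\label{PL}
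\begin{gathered}
\|P_LG\|_w+L\|\partial_xP_LG\|_w+L^2\|\partial_x^2P_LG\|_w\lesssim\|G\|_w,\\
|P_LG|,\ L|\partial_xP_LG|\le\min\Big(\|G\|_{L^\infty},\frac{\|G\|_{L^2}}{2\sqrt L}\Big).
\end{gathered}
\end{equation}
Expanding $\|PG\pm\partial_x^2PG\|_w^2$ and integrating by parts, we also get
\begin{equation}\label{Psharp}
\max\big(\|PG\|_w^2+2\|\partial_xPG\|_w^2,\ 4\|\partial_xPG\|_w^2\big)\le(1+O(R^{-1}))\|G\|_w^2 .
\end{equation}
This last bound uses only $|w'|\le w/R$.

\subsection{Identities and trace bounds}
By a \emph{potential} we mean any function $\phi$ with $\nabla\phi\in H^1(\Omega)$. We attach to it $u,v,q,\psi$ as above. We call it \emph{harmonic} if $\Delta\phi=0$ and $v=0$ on the bottom. For any potential, and any $\theta\in H^1(\Omega)$ vanishing on the bottom, Stokes' formula reads
\begin{equation}\label{stokes}
\int\theta|_{y=\eta}\,\psi_x=\iint(\theta_yu-\theta_xv).
\end{equation}
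For a harmonic potential the field $(-uv,\frac12(u^2-v^2))$ is divergence free. Setting $N=\big(\frac12(u^2-v^2)+\eta_xuv\big)|_{y=\eta}$, we obtain for bounded Lipschitz $F$ the Rellich identity
\begin{equation}\label{rellich}
\int F|_{y=\eta}\,N=\frac12\int F|_{y=-h}\,\underline u^2+\iint\Big(\frac12F_y(u^2-v^2)-F_xuv\Big).
\end{equation}
Finally, let $a>0$ be a constant. Where $h+\eta\ge a$, let $z$ be the difference between $\psi$ and the mean of $\phi$ over $-h<y<a-h$. Then
\begin{equation}\label{split}
\psi_x=\bar u+z_x,\qquad \bar u=\frac1a\int_{-h}^{a-h}u\,dy,\qquad |z|\le\int_{-h}^\eta|v|\,dy.
\end{equation}

The next bounds do not involve the size of the slope.

\begin{lemma}\label{l:trace}
Any potential satisfies $\|q\|_w^2\le2hK_w$ and, for $G=G(x)$,
\begin{align}
\Big|\int wG\psi_x\Big|^2&\lesssim h^{-1}K_w\big(\|G\|_w^2+\|G_x\|_w^2\big),\label{tr1}\\
\Big|\int G\eta\psi_x\Big|^2&\lesssim h\cN\iint(G^2+G_x^2)|\nabla\phi|^2.\label{tr2}
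\end{align}
A harmonic potential also satisfies $h\|\underline u\|_w^2\lesssim K_w$.
\end{lemma}

\begin{proof}
The bound for $q$ is Cauchy--Schwarz. With $a=h/M$, \eqref{tr1} follows from \eqref{split}, and the bound for $\underline u$ from \eqref{rellich} with $F=w(a-h-y)_+$.

For \eqref{tr2}, let $\eta^\flat$ be the largest $1$-Lipschitz minorant of $\eta$, and let $O=\{\eta^\flat<\eta\}$. On each component of $O$ the function $\eta^\flat$ is concave with slopes $\pm1$, and it agrees with $\eta$ at the endpoints. So the graph of $\eta$ over the component is at least $\sqrt2$ times as long as the component. Hence
\[
|O|+\int(\eta^\flat_x)^2\lesssim\int\Gamma,\qquad \int(\eta^\flat)^2\lesssim h^2\cN.
\]
Let $\theta=y$ for $\eta^\flat\le y\le\eta$, and $\theta=\eta^\flat\,(y+h)/(h+\eta^\flat)$ for $y<\eta^\flat$. Then $\|\theta\|_{H^1(\Omega)}^2\lesssim h\cN$, and we apply \eqref{stokes} to $G\theta$.
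\end{proof}

\subsection{The multiplier}
In our notation, \eqref{ww} becomes
\begin{equation}\label{eqs}
\eta_t=-q_x,\qquad\psi_t=-\eta+\partial_x\sin\vt-N.
\end{equation}
The local conservation of momentum \cite[Lemma 2.2]{AIT2} states that
\begin{equation}\label{mom}
\partial_t(\eta\psi_x)+\partial_x\Big(-\eta\psi_t-\frac12\eta^2+1-\cos\vt+\frac12\int_{-h}^\eta(u^2-v^2)\,dy\Big)=0.
\end{equation}
Set $\xi=P\eta$ and $\xi_L=P_L\eta$. Our modified momentum is
\[
\cI=\int(m\eta+w\omega)\psi_x,\qquad\omega=\frac15\xi_x+\frac{L^2}2\partial_x\xi_L.
\]
To describe its flux, let
\[
f=\frac3{10}\eta+\frac15\xi,\qquad\beta=\frac3{10}h-\frac15\xi,
\]
and define
\begin{align*}
Q&=1-\cos\vt+\frac3{10}\eta_x\sin\vt-\frac15\xi_x(\eta_x-\sin\vt),\\
\cB_w(\phi)&=\iint w\Big(\frac{27}{20}u^2+\frac1{20}v^2-\frac15\xi_xuv\Big)-\frac12\int w\beta\underline u^2-\frac15\int w\psi_xPq.
\end{align*}
Since $\xi-\eta=\xi_{xx}$, we have
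\begin{equation}\label{Qid}
1-\cos\vt-\frac12\eta^2+f\eta+f_x\sin\vt=Q+\frac15\partial_x(\eta\xi_x).
\end{equation}

\begin{proposition}\label{p:flux}
For a regular solution satisfying \eqref{standing},
\[
\frac{d\cI}{dt}\ge\int wQ+\frac14\|\xi_L\|_w^2+\cB_w(\phi)-\frac12\int w\psi_xP_Lq-o(1)(K_w+V_w)-\frac{C_L}R\|\eta\|_w^2.
\]
\end{proposition}

\begin{proof}
We have $-\omega_x=\eta-f-\frac12\xi_L$ and $\omega_t=\frac7{10}q-\frac15Pq-\frac12P_Lq$. With $G=w(f+\frac12\xi_L)+w'\omega$, the equations \eqref{eqs} and \eqref{mom} give
\[
\frac{d\cI}{dt}=\int\Big[w\Big(1-\cos\vt-\frac{\eta^2}2\Big)+G\eta+G_x\sin\vt\Big]
+\frac12\iint w(u^2-v^2)+\int GN+\int w\omega_t\psi_x .
\]
By \eqref{Qid}, \eqref{PL} and $\sin^2\vt\le2\Gamma$, the first integral equals
\[
\int wQ+\frac12\int w(\eta\xi_L+\partial_x\xi_L\sin\vt),
\]
up to an error $C_LR^{-1}(\|\eta\|_w^2+V_w)$. Here
\[
\int w\eta\xi_L=\|\xi_L\|_w^2+L^2\|\partial_x\xi_L\|_w^2+L^2\int w'\xi_L\partial_x\xi_L\ge\frac12\|\xi_L\|_w^2+\frac{L^2}2\|\partial_x\xi_L\|_w^2,
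\]
so the terms with $\xi_L$ contribute at least $\frac14\|\xi_L\|_w^2-L^{-2}V_w$.

Next we apply \eqref{rellich} with $F=w(\frac3{10}y+\frac15\xi+\frac12\xi_L)+w'\omega$. By \eqref{PL} we have $|\xi_L|+|\partial_x\xi_L|\lesssim hL^{-1/2}$ and $|\omega|+|\omega_x|\lesssim hL$. So Lemma~\ref{l:trace} yields
\[
\int GN=-\frac12\int w\beta\underline u^2+\iint w\Big(\frac3{20}(u^2-v^2)-\frac15\xi_xuv\Big)+o(1)K_w.
\]
Lastly, \eqref{stokes} with $\theta=w\int_{-h}^yu\,dy'$ gives $\int wq\psi_x=(1+o(1))K_w$. Adding these contributions proves the proposition.
\end{proof}

\section{Local energy decay}\label{s:led}

Here we derive Theorems~\ref{t:main} and~\ref{t:all} from four fixed time lemmas. The first one describes a surface whose energy is below the threshold. Set
\[
d_\pm=\sup(\pm\eta),\qquad\cD=\{x:\ \eta(x)\le-3h/4\}.
\]

\begin{lemma}\label{l:shape}
Let $h\le\sqrt2$ and $\cV\le(1-\delta)\cE(h)$. Then $\cV\le h^2$, and
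\[
d_+^2+d_-^2\le(1-\delta)h^2,\quad|\xi|\le\frac h{\sqrt2},\quad|\xi_x|\le\frac57,\quad|\eta-\xi|\le\frac{17}{20}h,\quad\operatorname{diam}\cD\le32.
\]
\end{lemma}

From now on we assume the hypotheses of one of the two theorems. In Theorem~\ref{t:all}, $\cD$ is empty and $|\xi|,|\xi_x|\le\frac12\min(h,1)$. So in both cases
\begin{equation}\label{beta}
0<\beta\le0.442\,h,\qquad\tfrac15|\xi_x|\le\tfrac17 .
\end{equation}
Write $c=\cos\vt$, and let $ds=dx/c$ be arclength. Then
\begin{equation}\label{Qpos}
Q\,dx=(1-c)\Big(c+\frac3{10}(1+c)-\frac15\xi_x\sin\vt\Big)ds\ge\Big(\frac{51}{35}c(1-c)+\frac{11}{70}(1-c)^2\Big)ds.
\end{equation}
In particular $Q\ge\frac{11}{70}\Gamma$.

The strength of the bottom term in $\cB_w$ is measured by
\[
\mu_*=\max\Big(1,\ \sup_x\frac{\beta}{2(h+\eta)}\Big)\lesssim1.
\]
If $\mu_*>1$, the supremum is attained at some point $x_0$, and $x_0\in\cD$ by \eqref{beta}. This can only happen in the setting of Theorem~\ref{t:main}. If $\mu_*=1$ we let $x_0$ be any point of $\cD$, or any point at all if $\cD$ is empty. The next lemma is where the exact value of $E_*$ is used.

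\begin{lemma}\label{l:trough}
If $R$ is large enough, then
\[
\int wQ\ge\Big(1+\frac\delta2\Big)(\mu_*-1)\,w(x_0)\iint|\nabla\phi|^2\qquad\text{whenever }\mu_*>1.
\]
\end{lemma}

Set $c_0=10^{-4}$, $J=\{|x-x_0|\le2\sqrt L\}$, and
\[
\cB^\sharp(\phi)=\cB_w(\phi)+(\mu_*-1)\iint1_J\,w|\nabla\phi|^2-c_0K_w(\phi).
\]

\begin{lemma}\label{l:kin}
If $L$, and then $R$, are large enough, then $\cB^\sharp\ge0$ on all harmonic potentials.
\end{lemma}

\begin{lemma}\label{l:low}
Every harmonic potential satisfies $\cB^\sharp(\phi)\ge\frac12\int w\psi_xP_Lq-o(1)K_w$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{t:main} and~\ref{t:all}]
\textbf{(i) Positivity of the flux.} On $J$ we have $w\le(1+o(1))w(x_0)$. So by Lemma~\ref{l:trough}, the term $(\mu_*-1)\iint1_Jw|\nabla\phi|^2$ either vanishes or is at most $(1-\frac\delta4)\int wQ$. Proposition~\ref{p:flux}, Lemma~\ref{l:low} and \eqref{Qpos} now give
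\[
\frac{d\cI}{dt}\ge(c'-o(1))(K_w+V_w)+\frac14\|\xi_L\|_w^2-\frac{C_L}R\|\eta\|_w^2,
\]
where $c'>0$ is independent of $L$ and $R$. Moreover,
\[
|\eta-\xi_L|\le LP_L|\eta_x|,\qquad|\eta_x|\le|\sin\vt|+\Gamma,\qquad P_L\Gamma\le M.
\]
Hence $\|\eta\|_w^2\le2\|\xi_L\|_w^2+C_LV_w$. We fix $L$ and then $R$, depending only on $M$, and obtain
\begin{equation}\label{mono}
\frac{d\cI}{dt}\gtrsim\int we .
\end{equation}

\textbf{(ii) Fixed time bounds.} The linear map $\eta\mapsto m\eta+w\omega$ is bounded for the norm $\|\Lambda_h^s\cdot\|_{L^2}$ when $s=0$ and when $s=1$, uniformly in $h\le M$. By interpolation the same holds for $s=\frac14$ and $s=\frac34$. Therefore $|\cI|\lesssim\|(\eta,\psi)\|^2_{E^{1/4}}$. Also, \eqref{tr2} with $G=m$ and \eqref{tr1} with $G=\omega$ give $|\cI|\lesssim(\cK\cV/h)^{1/2}\le\cH/\sqrt h$.

Integrating \eqref{mono} over $[0,T]$ and using translation invariance, we get \eqref{M1} and \eqref{M2}.
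\end{proof}

\section{The surface estimates}\label{s:surface}

We will use that $\cE$ is convex, that $\cE'(s)/s$ and $\cE(s)/s^2$ are decreasing, that $s^2/2\le\cE(s)\le s^2$, and that $\cE(\sqrt2)<1.724$.

\subsection{Proof of Lemma~\ref{l:shape}}
For $0\le r\le1$, Cauchy--Schwarz gives
\begin{equation}\label{young}
r|\eta_x|\le\Gamma+1-\sqrt{1-r^2}.
\end{equation}
Choose $r=\frac12\cE'(|\eta|)$ where $|\eta|\le h$, so that $1-\sqrt{1-r^2}=\frac12\eta^2$. It follows that the total variation of $\cE(\min(|\eta|,h))$ is at most $2\cV$. This is the classical Modica--Mortola argument; it is used in \cite{Guelmame} to bound the depth from below in a shallow water model. We deduce that $|\eta|<h$ and $\cE(d_+)+\cE(d_-)\le\cV$. Since $\cE(d_\pm)\ge d_\pm^2\cE(h)/h^2$, the first bound follows. The second follows from \eqref{PL}, as $\|\eta\|_{L^2}^2\le2\cV\le2h^2$.

If $\eta>-h/4$ somewhere between two points of $\cD$, then
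\[
\cV\ge2\cE(3h/4)-\cE(h/4)\ge\big(\tfrac98-\tfrac18\big)\cE(h),
\]
which is excluded. So $\frac{h^2}{16}\operatorname{diam}\cD\le\|\eta\|_{L^2}^2\le2h^2$.

Now fix $x'$ and $0<\tau\le1$, and choose $r=\tau e^{-|x-x'|}$ in \eqref{young}. By convexity,
\[
\int\big(1-\sqrt{1-r^2}\big)\le\tau^2\int\big(1-\sqrt{1-e^{-2|x|}}\big)=2(1-\log2)\tau^2\le\tfrac58\tau^2 .
\]
Since $\xi_x=P\eta_x$ and $\xi-\eta=\partial_xP\eta_x$, we get at the point $x'$
\[
2|\xi_x|,\ 2|\eta-\xi|\le\int e^{-|x-x'|}|\eta_x|\le\frac1\tau\int\Gamma+\frac58\tau.
\]
Take $\tau=1$, and add the bound $2|\xi_x|\le\|\eta\|_{L^2}\le\frac12\|\eta\|_{L^2}^2+\frac12$. This gives $4|\xi_x|\le\cV+\frac98<\frac{20}7$.

For $\eta-\xi$ take $\tau=\min(h,1)$. If $h\le1$ we find $2|\eta-\xi|\le\frac{13}8h$. If $1\le h\le\sqrt2$ we find $2|\eta-\xi|\le\cE(h)+\frac58\le1.7h$. By convexity, the last inequality needs to be checked only at $h=1$ and $h=\sqrt2$. \qed

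\subsection{Proof of Lemma~\ref{l:trough}}
Set
\[
d=-\eta(x_0),\qquad f_0=-f(x_0),\qquad\chi=e^{-|x-x_0|/R},\qquad\cQ=\int\chi Q.
\]
Since $w\ge w(x_0)\chi$ and $Q\ge0$, it suffices to bound $\cQ$ from below. As $d\ge3h/4$ and $|\xi|\le h/\sqrt2$, we have
\begin{equation}\label{f0}
0.08\,h\le f_0\le\tfrac14(h+d),\qquad\cE'(d)\ge h,\qquad 2\mu_*=\frac{f_0}{h-d}+\frac3{10}.
\end{equation}

\textbf{Step 1: comparison with the meniscus.} Let $\epsilon=\operatorname{sgn}(x-x_0)$. Define $\gamma\in(-\frac\pi2,\frac\pi2)$ by $\eta=-2\epsilon\sin(\gamma/2)$, and put $\alpha=\vt-\gamma$. Then $\cos\gamma=1-\frac12\eta^2$ and $\int\eta_x\sin\gamma=\cE(d)$, so
\begin{equation}\label{deficit}
\cV=\int(1-c\cos\gamma)\,ds=\cE(d)+D,\qquad D:=\int(1-\cos\alpha)\,ds.
\end{equation}
We claim that
\begin{equation}\label{key}
f_0\,\cE'(d)\le\big(\sqrt{\cQ}+\sqrt{1.45\,D}\big)^2+O(h^2/R).
\end{equation}
The function $\sin\gamma$ has a jump of size $\cE'(d)$ at $x_0$. Away from $x_0$,
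\[
(\eta-\partial_x\sin\gamma)\,dx=\epsilon\,\frac{\sin\alpha}{\cos(\gamma/2)}\,ds.
\]
We multiply \eqref{Qid} by $\chi$, integrate, and subtract the identity $\int_{x\ne x_0}\partial_x(\chi f\sin\gamma)=f_0\cE'(d)$. The terms containing $\chi'$ are $O(\|\eta\|_{L^2}^2/R)$. We find
\begin{equation}\label{A12}
\cQ-f_0\cE'(d)=\int\chi(A_1+A_2)\,ds+O(h^2/R),
\end{equation}
where
\begin{align*}
A_1&=c(\cos\gamma-c)+\frac3{10}\sin\vt(\sin\vt-\sin\gamma)-\frac35\tan\frac\gamma2\,\sin\alpha,\\
A_2&=\frac15\Big(c\,\xi_x(\sin\vt-\sin\gamma)+\epsilon\,\xi\,\frac{\sin\alpha}{\cos(\gamma/2)}\Big).
\end{align*}
Let $Z_1=\int\chi c(1-c)\,ds$ and $Z_2=\int\chi(1-c)^2ds$. By \eqref{Qpos}, $\cQ\ge\frac{51}{35}Z_1+\frac{11}{70}Z_2$.

\textbf{Step 2: the local term.} Let $\tau=\tan(\vt/2)$. We substitute $\gamma=\vt-\alpha$, and use that $(\tau-\tan\frac\gamma2)\sin\alpha=(1-\cos\alpha)(1+\tau\tan\frac\gamma2)$. This gives
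\[
A_1=\Big[c\sin\vt-\frac3{10}\tau(1-c)(2+c)\Big]\sin\alpha+\Big[\frac{13}{10}\sin^2\vt-\frac25+\frac35\tau\tan\frac\gamma2\Big](1-\cos\alpha).
\]
Since $|\tau\tan\frac\gamma2|\le|\sin\vt|$, the second bracket is at least $-\frac12$. The first bracket is a difference of two terms of the same sign, and $\tau^2(2+c)^2\le(1-c)(2+c)^2\le4$. So its square is at most $2c(1-c)+0.36(1-c)^2$. As $\sin^2\alpha\le2(1-\cos\alpha)$,
\begin{equation}\label{A1}
\int\chi A_1\,ds\ge-\sqrt{2D}\sqrt{2Z_1+0.36Z_2}-\tfrac12D.
\end{equation}

\textbf{Step 3: the nonlocal term.} We have
\[
|A_2|\le\tfrac15\sqrt{2(1-\cos\alpha)}\,\big(c|\xi_x|+\sqrt2|\xi|\big).
\]
Let $Y=\int\chi\eta^2$. Cauchy--Schwarz against the kernel of $P$ gives $\chi\xi^2\le(\frac14+O(R^{-1}))Y$. We combine this with $\int\Gamma\le2$, and with \eqref{Psharp} for the weight $\chi$:
\[
\int\chi\big(c|\xi_x|+\sqrt2|\xi|\big)^2ds\le\frac52\int\chi(2\xi_x^2+\xi^2+\xi^2\Gamma)\,dx\le\Big(\frac{15}4+O(R^{-1})\Big)Y\le4Y.
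\]
Further, $|\eta|\le2|\sin\frac\vt2|+2|\sin\frac\alpha2|$, so $\sqrt Y\le\sqrt{2Z_1}+\sqrt{2D}$. Thus
\begin{equation}\label{A2}
\int\chi|A_2|\,ds\le\tfrac25\sqrt{2D}\sqrt{2Z_1}+\tfrac45D.
\end{equation}
Finally, the inequality $(a+b)^2\le\frac54a^2+5b^2$ gives
\[
\big(\sqrt{2Z_1+0.36Z_2}+\tfrac25\sqrt{2Z_1}\big)^2\le4.1Z_1+0.45Z_2\le2.9\,\cQ.
\]
Together with \eqref{A12}--\eqref{A2}, this proves \eqref{key}.

\textbf{Step 4: the energy constraint.} By \eqref{f0}, the error in \eqref{key} is at most $\frac\delta2f_0\cE'(d)$ for large $R$. We multiply \eqref{key} by $\cK$ and use Cauchy--Schwarz:
\[
\big(1-\tfrac\delta2\big)f_0\cE'(d)\,\cK\le(\cQ+1.45\,\cK)(\cK+D).
\]
On the other hand, by \eqref{deficit} and \eqref{sub},
\[
\cK+D=\cH-\cE(d)\le(1-\delta)\big(\cE(h)-\cE(d)\big)\le(1-\delta)\cE'(d)\frac{h^2-d^2}{2d}.
\]
By \eqref{f0},
\[
\frac{2df_0}{h^2-d^2}=\frac{f_0}{h-d}-\frac{f_0}{h+d}\ge2\mu_*-0.55.
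\]
Therefore $\cQ+1.45\cK\ge(1+\frac\delta2)(2\mu_*-0.55)\cK$. Hence $\cQ\ge(1+\frac\delta2)(2\mu_*-2)\cK$, as required. \qed

\section{The kinetic estimates}\label{s:kinetic}

\subsection{Proof of Lemma~\ref{l:kin} for \texorpdfstring{$h\le\sqrt2$}{small depth}}
If $\cD$ is empty, let $\chi_0=0$. Otherwise let $0\le\chi_0\le1$ be supported in $J$ and equal to $1$ on $\cD$, with $|\chi_0'|\le L^{-1/2}$. This is possible because $\operatorname{diam}\cD\le32$. We split $w$ into two weights $W$, and attach four constants to each:
\[
\begin{array}{c|c|cccc}
&W&\mu&\nu&a&\lambda\\\hline
\text{Case 1}&w(1-\chi_0)&0.9&0&h/4&1.2/h\\
\text{Case 2}&w\chi_0&\mu_*&\mu_*-1&0.15\,h/\mu_*&\mu_*/h
\end{array}
\]
The form $\cB_w$ is linear in the weight, so it suffices to prove in each case that
\begin{equation}\label{goal}
\cB_W(\phi)+(\nu-2c_0)\iint W|\nabla\phi|^2\ge-o(1)K_w.
\end{equation}
Since $|W'|=o(1)w$, all terms below in which $W$ is differentiated are $o(1)K_w$.

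Let $H=h+\eta$ and $\rho=\max(a,\beta/2\mu)$. We claim that $\rho\le H$ on the support of $W$. In Case 1 this holds because $\rho=h/4$, by \eqref{beta}. In Case 2 we have $\beta/2\mu\le H$ by definition, and $a\le H$ is clear where $\eta\ge-\frac{17}{20}h$. Elsewhere $\xi\le0$ by Lemma~\ref{l:shape}, so $a\le\beta/2\mu\le H$.

Let $S=\{y+h<\rho\}$. By \eqref{rellich} with $F=W(\rho-h-y)_+$,
\[
\frac12\int W\beta\underline u^2\le\mu\int W\rho\,\underline u^2=\iint_SW\big(\mu(u^2-v^2)+2\mu\rho_xuv\big)+o(1)K_w.
\]
Here $2\mu\rho_x$ equals $0$ or $-\frac15\xi_x$ almost everywhere. So after this substitution the coefficient of $uv$ in $\cB_W$ is $-\frac15\xi_x$ or $0$.

For the nonlocal term let $p=Pq$. We use \eqref{split}, and add the identity
\[
\lambda\int W(p^2+p_x^2)-\lambda\iint Wup=o(1)K_w .
\]
Up to $o(1)K_w$, the left side of \eqref{goal} is then at least
\[
\begin{split}
\lambda\int W(p^2+p_x^2)+\iint W\Big[&\Big(\frac{27}{20}+\nu-2c_0-\mu1_S\Big)u^2+\Big(\frac1{20}-2c_0+\mu1_S\Big)v^2\\
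&-\frac17|uv|-\frac15|vp_x|-\Big(\lambda+\frac1{5a}1_{\{y+h<a\}}\Big)up\Big].
\end{split}
\]
We show that for each $x$ the total contribution is nonnegative. To eliminate $v$, use $\frac15|vp_x|\le\frac1{30}v^2+\frac3{10}p_x^2$, and
\[
\frac17|uv|\le\mu v^2+\frac{u^2}{196\mu}\quad\text{in }S,\qquad\frac17|uv|\le\frac{v^2}{61}+\frac{61}{196}u^2\quad\text{outside }S.
\]
The remaining coefficient of $v^2$ is positive. That of $u^2$ is at least
\[
k_1=1.344+\nu-\mu\quad\text{in }S,\qquad k_2=1.035+\nu\quad\text{outside }S.
\]
Now minimize in $u$ and integrate in $y$. The resulting coefficients of $p_x^2$ and $p^2$ are nonnegative provided that
\begin{equation}\label{cond}
\lambda\ge\frac3{10}H,\qquad\frac1{k_1}\Big(\frac1{25a\lambda}+\frac25+\rho\lambda\Big)+\frac{(H-\rho)\lambda}{k_2}\le4.
\end{equation}

\textbf{Case 1.} Since $H\le2h$ and $h^2\le2$, the first condition holds. The left side of the second is at most $0.834/0.444+2.1/1.035<4$.

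\textbf{Case 2.} We may assume that $\cD$ is not empty. If $\mu=1$, Lemma~\ref{l:shape} gives $d_+^2\le\frac7{16}h^2$. If $\mu>1$, it gives $d_+^2\le2hH(x_0)\le0.442h^2/\mu$. Either way
\[
H\le h\Big(1+\frac2{3\sqrt\mu}\Big),\qquad\text{so}\qquad H\le\frac53h,\qquad H\lambda\le\frac43\mu+\frac13.
\]
The first condition in \eqref{cond} follows from $h^2\le2$. The left side of the second increases with $\rho\lambda$, and $\rho\lambda\le0.221$. It is therefore at most
\[
\frac{0.888}{0.344}+\frac{\frac43\mu+0.113}{\mu+0.035}<2.6+1.4.
\]
This proves \eqref{goal}. \qed

\subsection{Proof of Lemma~\ref{l:kin} for \texorpdfstring{$h>\sqrt2$}{large depth}}
This case arises only in Theorem~\ref{t:all}, so $|\eta|,|\xi|,|\xi_x|\le\frac12$. Let $\Omega^-$ and $\Omega^+$ be the parts of $\Omega$ below and above $y=-\frac12$. Split $q=q^-+q^+$ accordingly, and let $u^0,v^0$ be the traces of $u,v$ on that line. Set
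\[
X_0^2=\iint_{\Omega^-}w|\nabla\phi|^2,\qquad X_1^2=\iint_{\Omega^+}wu^2,\qquad X_2^2=\iint_{\Omega^+}wv^2.
\]
We omit errors of size $o(1)K_w$. Since $\beta\le1.3(h-\frac12)$, the identity \eqref{rellich} with $F=w(-\frac12-y)_+$ bounds $\frac12\int w\beta\underline u^2$ by $0.65\iint_{\Omega^-}w(u^2-v^2)$. Hence
\[
\cB_w(\phi)\ge0.65X_0^2+1.35X_1^2+0.05X_2^2-0.1X_1X_2-\frac15\int w\psi_xPq.
\]
With $z=\int_{-1/2}^\eta v\,dy$ we have $\|z\|_w\le X_2$, $\|q^+\|_w\le X_1$, and
\[
\int w\psi_xPq=\int wu^0Pq^-+\int wu^0Pq^+-\int wz\,\partial_xP(q^-+q^+).
\]
By Stokes' formula the first term is $\iint_{\Omega^-}w\nabla\phi\cdot P\nabla\phi\le X_0^2$. For the others, extend a function $G(x)$ to $\Omega^-$ as $G(x)\big(1+\frac{10}9(y+\frac12)\big)_+$. The formulas of Stokes and Green give, for large $R$,
\[
\Big|\int wGu^0\Big|,\ \Big|\int wGv^0\Big|\le1.06\,X_0\big(\|G\|_w^2+\|G_x\|_w^2\big)^{1/2}.
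\]
With $G=Pq^+$ and \eqref{Psharp}, this bounds the second term by $1.1X_0X_1$. With $G=Pv^0=-\partial_xPq^-$, it gives $\|\partial_xPq^-\|_w\le1.1X_0$. Using \eqref{Psharp} for $\partial_xPq^+$, we arrive at
\[
\cB_w(\phi)\ge0.45X_0^2+1.35X_1^2+0.05X_2^2-0.22X_0X_1-0.22X_0X_2-0.2X_1X_2.
\]
In absolute value the three cross terms are at most $0.05X_0^2+0.25X_1^2$, $0.35X_0^2+0.035X_2^2$ and $0.72X_1^2+0.014X_2^2$ respectively. So $\cB_w(\phi)\ge(10^{-3}-o(1))K_w$. \qed

\subsection{Proof of Lemma~\ref{l:low}}
We subtract from $\phi$ its long wave part, and apply Lemma~\ref{l:kin} to the difference. Normalize $K_w(\phi)=1$, and set
\[
U=h^{-1}P_Lq,\qquad\Phi(x,y)=\int_0^xU.
\]
By \eqref{PL} and the one dimensional Sobolev inequality,
\begin{equation}\label{U}
\|U\|_w+L\|U_x\|_w+L^2\|U_{xx}\|_w\lesssim h^{-1/2},\qquad w(U^2+U_x^2)\lesssim(hL)^{-1}.
\end{equation}

\textbf{Step 1: extension of the form.} Take $a=h/M$ and $F=w\beta(1-\frac{y+h}a)_+$. For harmonic potentials, \eqref{rellich} gives
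\[
\frac12\int w\beta\underline u^2=\frac1{2a}\iint_{y+h<a}w\beta(u^2-v^2)+\iint F_xuv.
\]
We use the right side to extend $\cB^\sharp$ to all potentials. By Lemma~\ref{l:trace}, the associated symmetric bilinear form is bounded for the seminorm $K_w^{1/2}$.

Let $\Phi+Z$ be the harmonic potential with the same surface trace as $\Phi$. Then $-\Delta Z=U_x$, with $Z=0$ on the surface and $Z_y=0$ on the bottom. Testing with $wZ$ and using Poincar\'e's inequality in $y$, we get $K_w(Z)=o(1)$. So Lemma~\ref{l:kin} implies
\begin{equation}\label{shift}
\cB^\sharp(\phi)\ge2\cB^\sharp(\phi,\Phi)-\cB^\sharp(\Phi)-o(1).
\end{equation}

\textbf{Step 2: pairing with $\Phi$.} Let $\tilde\phi$ be any potential with $K_w(\tilde\phi)\lesssim1$, and mark the quantities attached to it with tildes. We claim that
\begin{equation}\label{pair}
h\int w\tilde\psi_xU=\int w\tilde qU+o(1),\qquad\cB^\sharp(\tilde\phi,\Phi)=(1-c_0)\int w\tilde qU+o(1).
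\end{equation}
For the first relation, multiply the identity
\[
\tilde q=h\tilde\psi_x+\eta\tilde\psi_x-\partial_x\int_{-h}^\eta(y+h)\tilde v\,dy
\]
by $wU$, and use \eqref{U} together with \eqref{tr2} for $G=wU$.

For the second, note that \eqref{U} gives $\iint w|jU||\nabla\tilde\phi|\lesssim L^{-1/2}\|j\|_{L^2(\R)}$ for any $j=j(x)$. Taking $j=\xi/h$, $\xi_x$ and $1_J$, we see that all terms containing these factors are $o(1)$. So is the term containing $w'$. Using also \eqref{split}, we are left with
\[
\Big(\frac{27}{20}-c_0\Big)\int w\tilde qU-\frac{3h}{20}\int w\tilde\psi_xU-\frac1{10}\int wUP\tilde q-\frac1{10}\int w\tilde\psi_xP\big((h+\eta)U\big).
\]
Now $P\tilde q=\tilde q+\partial_x^2P\tilde q$ and $P((h+\eta)U)=hU+P(hU_{xx}+\eta U)$. The two corrections contribute $o(1)$, by an integration by parts, \eqref{tr1} and \eqref{U}. Since $\frac{27}{20}-\frac3{20}-\frac15=1$, the claim follows.

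\textbf{Step 3: conclusion.} We use \eqref{pair} with $\tilde\phi=\phi$ and with $\tilde\phi=\Phi$. In the second case $\int w\tilde qU=h\|U\|_w^2+o(1)$. Also $q=h(U-L^2U_{xx})$, so $\int wqU\ge h\|U\|_w^2-o(1)$. Hence \eqref{shift} gives
\[
\cB^\sharp(\phi)\ge(1-c_0)\int wqU-o(1)\ge\frac12\int wqU-o(1).
\]
By the first relation in \eqref{pair}, $\int wqU=\int w\psi_xP_Lq+o(1)$. \qed

\section{Failure of the inequality above the threshold}\label{s:sharp}

Fix $h<\sqrt2$; constants may now depend on $h$. The obstruction comes from slow solitary waves of depression. Waves of depression of small amplitude were constructed by Amick and Kirchg\"assner \cite{AK}, and large ones were computed numerically by Hunter and Vanden-Broeck \cite{HVB}. We give a direct construction of the waves that we need.

\begin{proposition}\label{p:sol}
For all small $\rho>0$ there is a regular solution which travels with constant speed $c>0$ and has depth $\rho$ at its center. As $\rho\to0$,
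\[
c\to0,\qquad\cH\to\cE(h),\qquad\|\eta\|_{H^1}+\|\eta_x\|_{L^\infty}+\|\psi_x\|_{L^2}=O(1).
\]
\end{proposition}

For such a wave, $\|(\eta,\psi)\|_{LE}^2\to2\cH/c$ as $T\to\infty$. The right sides of \eqref{M1} and \eqref{M2} stay bounded as $\rho\to0$. So the proposition implies Theorem~\ref{t:sharp}.

We use the following classical facts \cite{Dahlberg,Kenig}. Let $z_0$ be a point on a Lipschitz graph. Let $V$ be harmonic in the part of $B(z_0,2r)$ below the graph, and continuous up to the graph.
\begin{itemize}
\item[(a)] If the boundary values of $V$ are in $H^1$, then $\nabla V$ has nontangential limits, and its nontangential maximal function is locally in $L^2$. In particular \eqref{rellich} applies, with $F$ vanishing near the bottom.
\item[(b)] If $V$ is positive and vanishes on the graph, then the integral of $|\nabla V|^2$ over the graph in $B(z_0,r)$ is comparable to $r^{-1}V(z_0-(0,r))^2$. The constants depend only on the Lipschitz constant.
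\item[(c)] If in (b) the graph is $C^1$, then the trace of $\nabla V$ is locally in $L^k$ for all $k<\infty$, with bounds depending on the modulus of continuity of the slope.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{p:sol}]
Given $\eta$, let $\Psi$ be the bounded harmonic function equal to $0$ on the bottom and to $h$ on the surface. Put $\Theta=y+h-\Psi$ and $p=|\nabla\Psi|^2|_{y=\eta}$. The profile $\eta$, with velocity $c(\Theta_y,-\Theta_x)$, is a wave of speed $c$ if
\begin{equation}\label{steady}
\partial_x\sin\vt-\eta=\frac{c^2}2(p-1).
\end{equation}

\textbf{Step 1: the static problem.} Let $F_*=\cE'(h)<2$, and fix $\Lambda$ with $\Lambda/\sqrt{1+\Lambda^2}>F_*/2$. Let $\sigma$ be the $C^1$ function which equals $s/\sqrt{1+s^2}$ on $[-\Lambda,\Lambda]$ and is affine on either side. By strong monotonicity, for $G\in H^{-1}$ the equation $\partial_x\sigma(\zeta_x)-\zeta=G$ has a unique solution $\zeta=\cS(G)\in H^1$, and $\cS$ is Lipschitz.

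For $d$ near $h$, $\cS(\cE'(d)\delta_0)$ is the even meniscus with $\zeta(0)=-d$, whose inclination has cosine $1-\frac12\zeta^2$. We denote by $\eta_*$ the one with $d=h$.

\textbf{Step 2: a convex set.} We will choose small constants $x_1$, $a$ and $\rho$, in this order. Let $H=h+\eta$ and $x_\rho=\rho/2\Lambda$. Let $\cC$ be the set of pairs $(\eta,\lambda)$ with $\lambda\in[0,2]$ and $\eta$ even, such that
\begin{gather*}
|\eta_x|\le\Lambda,\qquad\|\eta\|_{H^1}\le\|\eta_*\|_{H^1}+1,\qquad H(0)=\rho,\\
H\ge a\min(|x|,x_1),\qquad H\text{ is nondecreasing on }[x_\rho,x_1].
\end{gather*}
This set is convex, and compact for locally uniform convergence. It contains the pair $(\max(\eta_*,\rho-h),0)$. Its elements satisfy $H\ge\rho/2$, and
\begin{equation}\label{quasi}
H(x')\le3H(x)\qquad\text{for }0\le x'\le x\le x_1.
\end{equation}
We apply (b) and Harnack's inequality to $h-\Psi$, on intervals whose length is comparable to the local depth. Summing over such intervals gives
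\begin{equation}\label{n}
\int_0^xp\approx n(x):=\int_0^xH^{-2},\qquad x_\rho\le x\le x_1,
\end{equation}
with constants independent of $x_1$, $a$ and $\rho$. In particular $I:=\int_{-x_1}^{x_1}p\gtrsim1/\rho$. In the same way, $\int_s^{x_1}p$ stays bounded as $\rho\to0$, for each fixed $s>0$.

Dirichlet's principle, with the competitor $\eta\,(y+h)/H$, bounds $\iint|\nabla\Theta|^2$ by a multiple of $\int(\eta^2+\eta_x^2)/H$. For the function $\Theta$, the quantity $N$ in \eqref{rellich} equals $\frac12\eta_x^2-\frac12(1+\eta_x^2)\Theta_y^2$. Taking for $F$ a cutoff supported in $|x|>x_1/2$, we deduce that
\begin{equation}\label{log}
\iint|\nabla\Theta|^2+\int_{|x|>x_1}|\nabla\Theta|^2|_{y=\eta}\le C(a,x_1)\log(1/\rho).
\end{equation}
Define
\[
p_1=I^{-1}p\,1_{[-x_1,x_1]},\qquad p_2=I^{-1}(p-1)-p_1.
\]
Then $p_1$ is an even probability density which concentrates at $0$ as $\rho\to0$. Since $p-1=|\nabla\Theta|^2-2\Theta_y$, the bound \eqref{log} shows that $p_2\to0$ in $L^1+L^2$. These limits, and those in the next two steps, are uniform over $\cC$.

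\textbf{Step 3: the map.} For $(\eta,\lambda)\in\cC$ let
\[
\tilde\eta=\cS(\tilde\lambda p_1+\lambda p_2),\qquad\text{with $\tilde\lambda$ chosen so that }\tilde\eta(0)=\rho-h.
\]
By the strong maximum principle, $\tilde\eta(0)$ is a strictly decreasing function of $\tilde\lambda$. For $\tilde\lambda=\cE'(d)$ with $d$ near $h$, it tends to $-d$ as $\rho\to0$, because $p_1\to\delta_0$ and $p_2\to0$ in $H^{-1}$. So $\tilde\lambda$ exists and is unique, $\tilde\lambda\to F_*$, and $\tilde\eta\to\eta_*$ in $H^1$.

For fixed $\rho$, the map $(\eta,\lambda)\mapsto(\tilde\eta,\tilde\lambda)$ is continuous. Indeed, along a convergent sequence in $\cC$ the functions $\Psi$, extended by $h$, converge locally uniformly. Their gradients converge in $L^2_{loc}$, since by (a) a thin layer along the surface carries uniformly little energy. For $\Psi$ we have $N=-p/2$, so \eqref{rellich} shows that the measures $p\,dx$ converge locally weakly. The functions $\tilde\eta$ are bounded in $H^1$, and $\sigma(\tilde\eta_x)$ is bounded in $BV_{loc}$. We can thus pass to the limit in the equation, and uniqueness identifies the limit.

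\textbf{Step 4: invariance of $\cC$.} On $x>0$ consider the function
\[
\sigma(\tilde\eta_x)-\sigma(\partial_x\eta_*)+F_*\int_x^\infty p_1.
\]
It tends to zero in $L^2$, and its derivative tends to zero in $L^1+L^2$. So it tends to zero uniformly. Both $\sigma(\partial_x\eta_*)$ and $F_*\int_x^\infty p_1$ lie in $[0,F_*/2]$. Hence $|\tilde\eta_x|\le\Lambda$ for small $\rho$.

Next we integrate the equation from $0$ to $x\in[x_\rho,x_1]$. By \eqref{n},
\[
\sigma(\tilde\eta_x(x))\ge2k\,\frac{n(x)}{n(x_1)}-3x,
\]
where $k>0$ is independent of $x_1$, $a$ and $\rho$. By \eqref{quasi}, $n(x)/n(x_1)\ge x/9x_1$. We fix $x_1\le k/27$, and obtain $\tilde\eta_x\ge k\,n(x)/n(x_1)$ on $[x_\rho,x_1]$. In particular $\tilde\eta$ is nondecreasing there.

Let $x_2=\rho/4a$ and $H_2=H(x_2)$. Then
\[
n(x_2)\gtrsim\max\Big(\frac1\rho,\frac{x_2}{H_2^2}\Big)\ge\frac1{2\sqrt a\,H_2},\qquad
n(x_1)-n(x_2)\le\int_0^\infty\frac{dx}{\max(H_2,ax)^2}=\frac2{aH_2}.
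\]
Thus $\tilde\eta_x\gtrsim\sqrt a$ on $[x_2,x_1]$, and so $\tilde\eta_x\ge a$ there if $a$ is small. It follows that
\[
h+\tilde\eta\ge\rho/2+a(x-x_2)_+\ge ax\qquad\text{on }[0,x_1].
\]
If also $ax_1<h+\eta_*(x_1)$, then $h+\tilde\eta\ge ax_1$ for $x\ge x_1$, since $\tilde\eta\to\eta_*$ uniformly. So $(\tilde\eta,\tilde\lambda)\in\cC$.

\textbf{Step 5: conclusion.} The Schauder--Tychonoff theorem provides a fixed point. It solves \eqref{steady} with $c^2=2\lambda/I\lesssim\rho$. By the equation, $\eta_x$ is uniformly continuous. Then (c) shows that $\eta_x$ is uniformly H\"older continuous, and Schauder estimates show that all derivatives of $\eta$ are bounded. Now $\eta\in H^j$ implies $\nabla\Theta|_{y=\eta}\in H^{j-1}$, and hence $\eta\in H^{j+1}$ by \eqref{steady}. So the wave is regular.

By \eqref{log}, its kinetic energy is $O(\rho\log(1/\rho))$, and $\|\psi_x\|_{L^2}^2\lesssim c^2(I+\log(1/\rho))=O(1)$. Finally $\eta\to\eta_*$ in $H^1$, so $\cV\to\cE(h)$.
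\end{proof}

\end{document}
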